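\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\def\proof{\noindent{\em Proof: }}
\def\qed{$\spadesuit$\medskip}

\begin{document}
\title{Touchings Count String Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two curves {\em touch} if they have a single common point and do not cross there. Each touching can be pulled apart or pushed through, so it contributes one free bit to the intersection graph. We show that, up to a constant factor and the labelling of the vertices, there is no other source of freedom. If $g(n,X)$ is the number of intersection graphs of $n$ curves with at most $X\ge n$ crossing points, and $\tau(n,X)$ is the largest number of touchings among such curves, then $\log g(n,X)=\Theta(n\log n+\tau(n,X))$. For $X\le n^2\log n$ and $X/n\to\infty$, this quantity is $\Theta(n\log n)+X/(\log (X/n))^{1-o(1)}$.

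The same method gives a homogeneous regularity lemma for any $n$ curves with $O(n^2)$ crossing points in total, with no restriction on individual pairs.
\end{abstract}

\section{Introduction}

\noindent{\bf Curves of unbounded complexity.} Intersection graphs of segments, disks and other objects of bounded description complexity are scarce and highly structured: there are only $2^{O(n\log n)}$ of them on $n$ vertices. Intersection graphs of arbitrary curves, known as {\em string graphs}, behave very differently. Pach and T\'oth~\cite{PT06} showed that their number is $2^{(3/4+o(1))\binom n2}$, and that it drops to $2^{o(n^2)}$ if any two curves cross a bounded number of times. Fox, Pach and Suk~\cite{FPS23} proved that a family of pseudo-segments can be split into boundedly many parts so that almost all pairs of parts are completely crossing or completely disjoint. A parity version for curves with boundedly many crossings per pair is due to Suk and Zhou~\cite{SZ26}.

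These structural results restrict every pair of curves. We ask what can be said if only the {\em total} number of crossing points is known.

\medskip
\noindent{\bf Tangencies and crossings.} One theorem of this kind is the Crossing Lemma for curves, which Pach, Rubin and Tardos~\cite{PRT16} introduced to settle the Richter--Thomassen conjecture. In its general form~\cite{PRT18}, it says that $n$ curves with $T$ touchings have $\Omega(T(\log\log (T/n))^{1/504})$ crossing points, provided that $T/n$ is large. They conjectured that the right bound is $\Omega(T\log(T/n))$, which would match a construction of Fox, Frati, Pach and Pinchasi~\cite{FFPP10}.

Touchings also give lower bounds in counting problems, since $T$ touchings can be resolved in $2^T$ ways. This idea was used in~\cite{FPS24} to construct $2^{\Omega(n^{4/3})}$ intersection graphs of pseudo-segments.

\medskip
\noindent{\bf Our results.} We prove that this lower bound construction is always optimal.

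A {\em curve} is a simple polygonal arc. Families are in {\em general position}: there are finitely many intersection points, no three curves share a point, and no endpoint lies on another curve. A {\em touching} is the only common point of two curves that do not cross. All other intersection points are assumed to be proper {\em crossings}, since other tangencies can be pulled apart. Logarithms are binary.

Let $g(n,X)$ be the number of labelled intersection graphs of $n$ curves with no touchings and at most $X$ crossings. Let $\tau(n,X)$ be the maximum number of touchings among at most $n$ curves with at most $X$ crossings.

\begin{theorem}\label{main}
For all $X\ge n\ge4$,
$$\log g(n,X)=\Theta\big(n\log n+\tau(n,X)\big).$$
\end{theorem}

The proof needs a stronger estimate on $\tau$ than the one in~\cite{PRT18}.

\begin{theorem}\label{touch}
If $d=X/n\ge16$, then $\tau(n,X)=O\big(X(\log\log d)^4/\log d\big)$.
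\end{theorem}

Together with the construction of~\cite{FFPP10}, recalled in Lemma~\ref{blow}, these theorems give a Crossing Lemma for the number of string graphs.

\begin{corollary}\label{count}
There are constants $c,C>0$ such that for $16n\le X\le n^2\log n$ and $d=X/n$,
$$c\Big(n\log n+\frac X{\log d}\Big)\le\log g(n,X)\le C\Big(n\log n+\frac{X(\log\log d)^4}{\log d}\Big).$$
\end{corollary}

Thus an arrangement with $X$ crossings may take order $X$ bits to describe, but its intersection graph retains only a $(\log d)^{-1+o(1)}$ fraction of them, apart from the labels.

The proof also extends the structure theorem of~\cite{FPS23} from one crossing per pair to a bounded number of crossings {\em on average}. Call two disjoint sets of curves {\em homogeneous} if either all pairs between them intersect or none does.

\begin{theorem}\label{reg}
For any $K\ge1$ and $\varepsilon>0$ there is an $M$ with the following property. Every family of $n$ curves with no touchings and at most $Kn^2$ crossings can be partitioned into at most $M$ parts so that all but $\varepsilon n^2$ pairs of curves run between homogeneous pairs of parts.
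\end{theorem}

The statement fails with $O(n^2\log n)$ crossings, because by Lemma~\ref{blow} that many suffice to realize an arbitrary bipartite graph between two halves of the family. Finally, we get an explicit power saving in the theorem of Pach and T\'oth.

\begin{theorem}\label{kint}
For fixed $k\ge2$, there are at most $2^{O(n^{2-1/(k+4)}\log n)}$ intersection graphs of $n$ curves, any two of which have at most $k$ common points.
\end{theorem}

\noindent{\bf A remark and open problems.} Theorem~\ref{main} is tight, but Corollary~\ref{count} is not: we do not remove the factor $(\log\log d)^4$, so we do not settle the conjecture of Pach, Rubin and Tardos. By Theorem~\ref{main}, their conjecture implies that the lower bound in Corollary~\ref{count} is the truth. We also do not know the best $M$ in Theorem~\ref{reg}.

\medskip
\noindent{\bf Overview of the proof.} We cut the arrangement into small cells by planar separators, a tool also used in~\cite{PRT18}. The way the curves enter and leave the cells can be recorded in very few bits. This {\em sketch} decides whether two curves intersect, except for some {\em undecided} pairs. The main observation is that in a sparse random sample, in the spirit of Clarkson and Shor~\cite{CS89}, most undecided pairs can simultaneously be redrawn as touching pairs. Blowing the sample up again shows that there are only $O(\tau(n,X))$ undecided pairs.

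Theorem~\ref{touch} is proved in Section~\ref{sec3} with the same cells. Many touchings in a cell force many repeated crossings there. These can be eliminated from a random sample, and the argument is then repeated on the sample.

\section{Proof of Theorem \ref{main}}

We work on the sphere. In this section we take Theorem~\ref{touch} for granted. Its proof uses only Lemma~\ref{cells} below.

\subsection{Cells and sketches}

Let $S$ be a finite set of points on the curves of a family. Removing $S$ cuts the curves into {\em strands}. The connected components of the union of the strands are called {\em cells}. Shorten the strands slightly near $S$, and thicken each cell $C$ to a thin compact connected surface $\Sigma_C$, which is a sphere with holes. These surfaces are pairwise disjoint. The shortened ends of the strands lie on the boundary of $\Sigma_C$, and we call them {\em terminals}. A strand has two terminals unless it contains an endpoint of its curve.

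\begin{lemma}\label{cells}
There are constants $s_0,h,C_0\ge2$ such that the following holds. Given $n$ curves with $Y$ intersection points and an integer $s\ge s_0$, one can choose $S$ so that
\begin{enumerate}
\item $|S|=O(Y/s+n)$;
\item every cell has at most $C_0s$ strands;
\item the terminals of each cell $C$ lie on at most $h$ boundary circles of $\Sigma_C$.
\end{enumerate}
\end{lemma}

\proof We use the $r$-division theorem of Klein, Mozes and Sommer~\cite{KMS13}. It states that, for $r$ above an absolute constant, the edges of a triangulated plane graph with $N\ge r$ vertices can be covered by $O(N/r)$ subgraphs, called regions, with these properties. Each region has $O(r)$ vertices. Only $O(\sqrt r)$ of them are {\em boundary vertices}, that is, belong to other regions too, and these lie on $O(1)$ faces of the region.

Regard the arrangement as a plane graph. Subdivide its edges so that it becomes simple and every curve has at least $s$ vertices, and add edges to triangulate it. It has $N=O(Y+ns)$ vertices. Apply the theorem with $r=s^2$, or take a single region if $N<r$. Let $S$ be the set of boundary vertices on the curves. Then $|S|=O(N/s)$.

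A cell with no vertex is a single edge. Any other cell lies in one region. It has $O(s)$ strands with a terminal, and $O(r/s)=O(s)$ strands that are entire curves. Each of the $O(1)$ special faces of the region is disjoint from the cell. Such a face, together with the points of $S$ on its boundary, therefore lies in one component of the complement of the cell. This proves the third statement. \qed

For the rest of this subsection and the next, the family has no touchings and at most $X$ crossings. Fix $S$ as in Lemma~\ref{cells}. The {\em sketch} of the family records the sequence of cells, terminals and points of $S$ along each labelled curve, and the cyclic order of the terminals on each boundary circle.

\begin{lemma}\label{sketch}
The number of possible sketches is at most $n!\,2^{O((X/s+n)\log s)}$.
\end{lemma}

\proof Contract every cell to a vertex and join it to the adjacent points of $S$, using one edge per terminal. We get a planar multigraph with $O(X/s+n)$ vertices and edges. Up to isomorphism there are $2^{O(X/s+n)}$ such multigraphs~\cite{Tu84}. At each point of $S$ there are $O(1)$ ways to pair the edges into curves. At each cell, the pairing of terminals into strands and the cyclic orders take $O(\log s)$ bits per terminal, and the number of strands without terminals takes another $O(\log s)$ bits. It remains to label the curves. \qed

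Two curves $a,b$ are {\em separable} in a cell $C$ if their strands can be redrawn inside $\Sigma_C$ as pairwise disjoint arcs with the same terminals. Holes without terminals can be moved out of the way, so separability depends only on the cyclic orders and the pairing of the terminals of $a$ and $b$. In particular, it can be read from the sketch.

We call the pair $a,b$ {\em undecided} if the two curves do not cross at a point of $S$, have a cell in common, and are separable in every common cell. The sketch tells us which pairs are undecided. It also tells us whether any other pair intersects: it does if the curves cross at a point of $S$ or are inseparable in some cell, and otherwise the curves have no common cell and are disjoint. Hence, {\em a sketch with $U$ undecided pairs is compatible with at most $2^U$ intersection graphs.}

\subsection{From undecided pairs to touchings}

\begin{lemma}\label{key}
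Let $R\ge1$ and $p=1/(12C_0Rs)$, and suppose that $pn\ge1$. Let $U_R$ be the number of undecided pairs that cross in at most $R$ cells. There is a family of at most $18pn$ curves with at most $18p^2X$ crossings whose number $T'$ of touchings satisfies
$$U_R\le \frac{2T'}{p^2}+\frac{2n}p.$$
No two of its curves cross more often than the corresponding original curves.
\end{lemma}

\proof At most $2/p$ curves carry more than $pX$ crossings. Among the $U_R$ pairs, discard those that involve such a curve, and call the remaining pairs {\em eligible}. There are at least $U_R-2n/p$ of them. To each eligible pair assign the cells in which it crosses, or one common cell if it does not cross. This is at most $R$ cells.

Select each curve independently with probability $p$. An eligible pair is {\em isolated} if both of its curves are selected and no third selected curve meets a cell assigned to it.

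For each isolated pair $a,b$, redraw the two curves in the assigned cells so that they become disjoint. This is possible by separability. One of these connected surfaces contains a path from $a$ to $b$ whose interior avoids both curves. Push $a$ along this path until it touches $b$. A cell in which we redraw contains only the two selected curves concerned, so these operations do not interfere with each other and create no crossings. Every isolated pair is now a touching pair.

Fix an eligible pair $a,b$ and condition on both curves being selected. Each of the following events has probability at most $1/6$.
\begin{itemize}
\item The pair is not isolated. Indeed, its cells meet at most $RC_0s$ curves.
\item More than $18pn$ curves are selected. Indeed, the expected number is at most $pn+2\le3pn$.
\item The selected curves have more than $18p^2X$ crossings, not counting those between $a$ and $b$. Indeed, the expected number is at most $p^2X+2p\cdot pX$.
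\end{itemize}
So, with probability at least $p^2/2$, the pair $a,b$ touches and the redrawn family obeys both size bounds. Summing over the eligible pairs, we find a family that obeys both bounds and has $T'\ge(p^2/2)(U_R-2n/p)$. \qed

At most $X/R$ pairs cross in more than $R$ cells. The total number $U$ of undecided pairs therefore satisfies
\begin{equation}\label{U}
U\le \frac XR+\frac{2n}p+\frac{2T'}{p^2}.
\end{equation}

\subsection{Scaling up and down}

The construction in the next lemma is due to Fox, Frati, Pach and Pinchasi~\cite{FFPP10}.

\begin{lemma}\label{blow}
Let $k$ be a power of $2$. From $n$ curves with $T$ touchings and $X$ crossings one can obtain $kn$ curves with $k^2T$ touchings and $k^2X+O(k^2T\log k)$ crossings. Moreover, for $16n\le X\le n^2\log n$ and $d=X/n$,
\begin{equation}\label{low}
\tau(n,X)=\Omega(X/\log d).
\end{equation}
\end{lemma}

\proof We first build a gadget consisting of $k$ red and $k$ blue graphs of functions, with the red ones above the blue ones, in which every red curve touches every blue curve. Split each colour class into two halves. For each of the four pairs of a red and a blue half in turn, bring these halves next to each other using $O(k^2)$ crossings, and insert the gadget for $k/2$. The recursion yields $O(k^2\log k)$ crossings.

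For the first statement, replace each curve by $k$ parallel copies and each touching by a gadget.

For the second, take the largest power of two $k\le n/2$ for which $\lfloor n/2k\rfloor$ disjoint gadgets have at most $X$ crossings in total. Then $k=\Omega(\min\{n,d/\log d\})=\Omega(d/\log d)$, and the gadgets have at least $nk/4$ touchings. \qed

\begin{lemma}\label{scale}
For $L\ge1$ and $n\ge4$, we have $\tau(Ln,LX)\le128L^2\,\tau(n,X)$.
\end{lemma}

\proof Take an extremal family for $\tau(Ln,LX)$ and select each curve with probability $q=1/(8L)$. Condition on a given touching pair being selected. Every crossing involves a curve outside this pair. So the expected number of surviving crossings is at most $X/8$, and the expected number of further curves is at most $n/8$. With probability at least $1/2$, there are at most $X$ crossings and at most $2+n/2\le n$ curves. Hence some subfamily within these bounds keeps a $q^2/2$ fraction of the touchings. \qed

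\subsection{Wrap up}

We start with the lower bound. Perfect and near-perfect matchings give $\log g(n,X)=\Omega(n\log n)$. Next, take a family with at most $X/2$ crossings and $\tau(n,X/2)$ touchings. Choose $t=\min\{\tau(n,X/2),\lfloor X/4\rfloor\}$ of the touchings and pull the others apart. Each chosen touching can be pulled apart or turned into two crossings, so $g(n,X)\ge2^t$. Lemma~\ref{scale} gives $\tau(n,X/2)=\Omega(\tau(n,X))$, and Theorem~\ref{touch} gives $\tau(n,X)=O(X)$. Therefore $t=\Omega(\tau(n,X))$.

For the upper bound, put $d=X/n$. Suppose first that $d$ is bounded, and take $s=s_0$. Only $O(X)$ pairs share a cell, so Lemma~\ref{sketch} gives $\log g(n,X)=O(n\log n)$. If $d$ is large and $X>n^2\log n$, then $\log g(n,X)\le n^2=O(\tau(n,X))$ by~(\ref{low}). We may thus assume that $d$ is large and $X\le n^2\log n$.

Set $s=R=\lceil\log^2d\rceil$. Then $1/p=O(\log^4d)$, so $pn\ge1$ and $pd\ge\sqrt d$. Consider the family supplied by Lemma~\ref{key}. By Theorem~\ref{touch},
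$$T'=O\big(p^2X(\log\log d)^4/\log d\big).$$
Apply Lemma~\ref{blow} to this family with $1/p\le k<2/p$. Since $\log k=O(\log\log d)$, we have $k^2T'\log k=O(X)$. We obtain $O(n)$ curves with $O(X)$ crossings and $k^2T'$ touchings. Lemma~\ref{scale} now yields $T'/p^2=O(\tau(n,X))$.

The other two terms in~(\ref{U}) are $O(X/\log d)$. By Lemma~\ref{sketch}, the logarithm of the number of sketches is $O(n\log n+X/\log d)$. Using~(\ref{low}), we conclude that
$$\log g(n,X)=O\big(n\log n+X/\log d+\tau(n,X)\big)=O\big(n\log n+\tau(n,X)\big).$$
This proves Theorem~\ref{main}. Corollary~\ref{count} follows from Theorem~\ref{touch} and~(\ref{low}).

\section{Proof of Theorem \ref{touch}}\label{sec3}

Write $N(a,b)$ for the number of crossings of two arcs. The {\em excess} of a family of arcs is the sum of $\max\{N(a,b)-1,0\}$ over all of its pairs.

\subsection{Touchings in one cell}

\begin{lemma}\label{chords}
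Let $\Sigma$ be a sphere with at most $h$ holes. Consider $m\ge2$ arcs in $\Sigma$ in general position, each with both ends on the boundary, and let $E$ be their excess. Then they have $O((m+E)\log^3m)$ touchings.
\end{lemma}

We first treat a bipartite case and then reduce to it by a dyadic partition of the ends. Logarithmic bounds for pseudolines of a similar flavour appear in~\cite{PS91,AK26}.

\begin{claim}\label{bip}
Let $A$ and $B$ be disjoint subfamilies such that $N(a,b)$ is even for all $a\in A$ and $b\in B$. Let $w$ be $|A|+|B|$ plus the excess of $A\cup B$. Then there are $O(w\log m)$ touchings between $A$ and $B$.
\end{claim}

\proof We may assume that $w\le m^2$. Colour $A$ red and $B$ blue, and pull apart all touchings within a colour. By the parity assumption there are at most $2w$ red--blue crossings.

Delete a tiny piece of a red arc at each red--blue crossing, at all but one of the crossings of each red pair, and at each red endpoint. This leaves $O(w)$ red arcs, any two of which cross at most once. The blue arcs do not cross them and are attached to the holes. So the blue arcs lie in the closures of at most $h$ faces of the red arrangement.

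By a theorem of Guibas, Sharir and Sifrony~\cite{GSS89}, a single face in an arrangement of $t$ arcs that pairwise meet at most once has $O(t\alpha(t))$ edges, where $\alpha$ is the inverse Ackermann function. Hence all red--blue touchings lie on $O(w\alpha(w))=O(w\log m)$ red edges. These edges cross neither each other nor any blue arc. Exchanging the colours, we find $O(w\log m)$ blue edges with the same properties.

Trim the edges slightly and contract each of them to a point. The red--blue touchings become the edges of a planar graph with $O(w\log m)$ vertices. This graph is simple, as two arcs touch at most once. \qed

\noindent{\em Proof of Lemma~\ref{chords}:} Number the $2m$ ends by going around the boundary circles one after the other. Denote the ends of an arc $a$ by $a_1<a_2$. For two ends on the same circle, their {\em segment} is the part of the circle traversed between them in this numbering.

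Call $a$ and $a'$ {\em alike} if $a_i$ and $a_i'$ lie on the same circle for $i=1,2$, and the cycle formed by $a$, $a'$ and the two segments $a_1a_1'$, $a_2a_2'$ is zero in $H_1(\Sigma;\mathbb Z_2)$. This is an equivalence relation with at most $h^22^h$ classes. An arc $b$ with no end on the two segments crosses such a cycle an even number of times. In that case,
\begin{equation}\label{par}
N(a,b)\equiv N(a',b)\pmod 2.
\end{equation}

Let $(a,b)$ be a touching pair. For $i=1,2$, let $I_i$ be the largest dyadic interval of integers that contains $a_i$ and no end of $b$. Let $J_i$ be the largest dyadic interval that contains $b_i$ and no end of $a$. Two dyadic intervals are nested or disjoint, so $I_1\cup I_2$ is disjoint from $J_1\cup J_2$. The {\em signature} $\sigma$ of $(a,b)$ consists of these four intervals and the equivalence classes of $a$ and $b$.

Let $A_\sigma$ be the set of arcs $a'$ in the class of $a$ with $a'_1\in I_1$ and $a'_2\in I_2$. Define $B_\sigma$ in the same way from $b$, $J_1$ and $J_2$. These two sets are disjoint. For $a'\in A_\sigma$ and $b'\in B_\sigma$, two applications of~(\ref{par}) give
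$$N(a',b')\equiv N(a,b')\equiv N(a,b)=0 \pmod 2.$$
So Claim~\ref{bip} applies to $A_\sigma$ and $B_\sigma$.

We check that a fixed arc $a'$ lies in $A_\sigma$ for only $O(\log^2m)$ signatures. By the maximality of $J_j$, its dyadic sibling contains some $a_i$. The parent of $J_j$ contains $b_j$, so $I_i$ lies inside that sibling, and hence so does $a_i'$. Given $a'$, there are thus $O(\log m)$ choices for each of $J_1$ and $J_2$. These determine $I_i$, which is the largest dyadic interval containing $a_i'$ and disjoint from $J_1\cup J_2$. There are $O(1)$ choices for the classes.

The same holds for the sets $B_\sigma$. Consequently each arc, and each pair of arcs, lies in $O(\log^2m)$ of the sets $A_\sigma\cup B_\sigma$. Summing Claim~\ref{bip} over all signatures proves the lemma. \qed

\subsection{Total number of crossings saved}

\begin{lemma}\label{save}
There are constants $c,C>0$ such that the following holds for $s\ge s_0$ and $p=1/(2C_0s)$. Given $n$ curves with $T$ touchings and $X$ crossings, there is a random family in which the expected number of curves is $pn$, the expected number of touchings is $p^2T$, and the expected number of crossings is at most
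$$p^2\Big(X-\max\Big\{0,\ \frac{cT}{\log^3s}-\frac{C(X+T)}s-Cns\Big\}\Big).$$
\end{lemma}

\proof Apply Lemma~\ref{cells} with $Y=X+T$, and let $E$ be the sum, over all cells, of the excess of the strands in the cell.

At most $|S|$ touchings belong to $S$. At most $2n$ strands contain an endpoint of a curve, and each of them carries at most $C_0s$ touchings. There are $O(|S|)$ other strands. To these we apply Lemma~\ref{chords} cell by cell, after filling the holes that have no terminals. We get $T=O(ns+(|S|+E)\log^3s)$, and therefore
\begin{equation}\label{exc}
\frac E2\ge\frac{cT}{\log^3s}-\frac{C(X+T)}s-Cns.
\end{equation}

Select each curve independently with probability $p$. Suppose that exactly two selected curves $a,b$ meet some cell, and that a strand $a^*\subset a$ crosses a strand $b^*\subset b$ at least twice there. Replace the part of $a^*$ between its first and last crossing with $b^*$ by a path that closely follows $b^*$ and crosses it at most once. The new path meets no other strand of $b$.

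Repeat this until no such pair of strands remains. The curve $a$ may now cross itself. Each self-crossing can be smoothed so that $a$ remains a single arc, by reversing the loop between the two passages. In this way the cell loses at least as many crossings as the excess of the strands of $a$ and $b$ in it. No touching is affected: $a$ and $b$ do not touch, and no other selected curve is present.

Given that $a$ and $b$ are selected, a fixed cell meets no third selected curve with probability at least $1-pC_0s=1/2$. So the expected number of crossings left is at most $p^2(X-E/2)$. The lemma follows from~(\ref{exc}) and $E\ge0$. \qed

\subsection{Wrap up}

Consider $n$ curves with $X$ crossings and $T=Dn$ touchings, where $D$ exceeds a large constant. We show that
\begin{equation}\label{goal}
X=\Omega\big(T\log D/(\log\log D)^4\big).
\end{equation}
We may assume that $X\le T\log D$. Put $s=\lceil\log^2D\rceil$ and apply Lemma~\ref{save} repeatedly, each time to the family produced in the previous round.

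After $i$ rounds, the expected numbers of curves and touchings are $p^in$ and $p^{2i}T$. Write the expected number of crossings as $p^{2i}x_i$. Then $X=x_0\ge x_1\ge\dots\ge0$, and by linearity of expectation,
$$x_i-x_{i+1}\ge\frac{cT}{\log^3s}-\frac{C(x_i+T)}s-Cns\,p^{-i}.$$
As long as $p^{-i}\le\sqrt D$, the last two terms are $O(T/\log D)$, so the right-hand side is at least $cT/(2\log^3s)$. This holds for $\Omega(\log D/\log s)$ rounds, which proves~(\ref{goal}).

Now take an extremal family for $\tau(n,X)$, padded with isolated curves to have $n$ members, and let $d=X/n\ge16$. If $D$ is bounded or $D\le\sqrt d$, then $T=Dn=O(X/\log d)$. Otherwise~(\ref{goal}) gives $T=O(X(\log\log d)^4/\log d)$. This proves Theorem~\ref{touch}.

\section{Proofs of Theorems \ref{reg} and \ref{kint}}

\noindent{\em Proof of Theorem~\ref{reg}:} Put $R=\lceil K/\varepsilon\rceil$. We will choose a small $\delta>0$, and then a small $\eta>0$ and a large $B$, all depending only on $K$ and $\varepsilon$. We may assume that $n$ is large, since otherwise singleton parts will do. Apply Lemma~\ref{cells} with $s=\lceil\delta n\rceil$. The total number $W$ of strands, terminals and points of $S$ is $O(Kn/\delta)$.

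In Lemma~\ref{key}, we have $pn=\Theta(1/(R\delta))$, which tends to infinity as $\delta\to0$. By Theorem~\ref{touch},
$$T'\le\tau\big(18pn,\,18K(pn)^2\big)=o\big((pn)^2\big).$$
So, for small $\delta$, inequality~(\ref{U}) shows that there are at most $2\varepsilon n^2$ undecided pairs.

Call a cell {\em large} if it has at least $\eta n$ strands. Split the terminals on each boundary circle of each large cell into as few {\em intervals} as possible, each with at most $\eta n$ consecutive terminals. Pack the remaining cells and the points of $S$ into {\em groups}. Here the size of a cell is its number of strands, a point of $S$ has size $2$, and each group has total size between $\eta n$ and $2\eta n$, except that one may be smaller. Intervals and groups will be called {\em zones}.

By the third statement of Lemma~\ref{cells}, the numbers of large cells and of zones are bounded in terms of $K$, $\delta$ and $\eta$. The number of pairs of curves that meet a common zone is $O(\eta nW)$, which is at most $\varepsilon n^2$ for small $\eta$.

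For large $B$, at most $W/B\le\varepsilon n$ curves have more than $B$ strands. They form one part. Partition the other curves by {\em type}. The type of a curve records the groups and large cells that it meets, the intervals containing its terminals, the order of its terminals in each interval, and which of these terminals are joined by a strand. The number of types is bounded.

Take two types, possibly equal. If they share a zone, then all pairs of curves of these types meet a common zone. Suppose that they share no zone. Then curves $a,b$ of these types do not cross at a point of $S$, and all their common cells are large. The types determine these cells, and also the cyclic orders and the pairing of the terminals of $a$ and $b$ in them. Hence either all such pairs $a,b$ intersect, or all are disjoint, or all are undecided. If the two types are equal, their curves lie entirely in one large cell, so the last alternative holds.

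Altogether, at most $4\varepsilon n^2$ pairs fail to run between homogeneous pairs of parts. Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof. \qed

\noindent{\em Proof of Theorem~\ref{kint}:} Turn every touching into two crossings. As $k\ge2$, each pair still crosses at most $k$ times, and $X\le kn^2$. Put $\gamma=1/(k+3)$. Keszegh and P\'alv\"olgyi~\cite{KP23} proved that $m$ curves with at most $k$ common points per pair have $O_k(m^{2-\gamma})$ touchings.

Apply Lemma~\ref{key} with $R=k$, so that $U_R$ counts all undecided pairs. The family that it produces also has at most $k$ common points per pair. Hence the number of undecided pairs is
$$O_k\big(p^{-2}(pn)^{2-\gamma}+n/p\big)=O_k\big(n^{2-\gamma}s^\gamma+ns\big).$$
By Lemma~\ref{sketch}, the logarithm of the number of sketches is $O_k((n^2/s+n)\log n)$. For $s=\lceil n^{1/(k+4)}\rceil$, both quantities are $O_k(n^{2-1/(k+4)}\log n)$. \qed

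\end{document}
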